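\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Wagner's question on centered neighborly polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every interior point of a neighborly polytope of dimension $d\geq4$ with $n$ vertices has halfspace depth at most $(1/2-d^{-O(1)})n$. Thus in each such dimension there is a bound on the number of vertices of a perfectly centered neighborly polytope, which answers a question of Wagner. For $k$-neighborly polytopes the gap below $1/2$ is at least $d^{-O(d/k)}$, and this is optimal up to a factor $\log d$ in the exponent.

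It follows that for $d\geq 4$ and large $n$, no generic arrangement of $n$ halfspaces in $\R^d$ attains the Eckhoff--Linhart--Welzl bound at all levels at once. An arrangement that attains it at level zero misses it by $\Omega(n^d)$ vertices near the middle level.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Eck,Lin,Wel01}, Eckhoff, Linhart and Welzl proposed an extension of McMullen's Upper Bound Theorem \cite{McM} from polytopes to levels in arrangements. For arrangements of hemispheres, the proposed bound is attained at every level by the arrangement polar to a neighborly polytope. To get an equally good arrangement of affine halfspaces, one needs a neighborly polytope together with a point that lies very deep inside it. This led Wagner to ask how well centered a neighborly polytope can be. The question is recorded by Miyata--Padrol \cite[Section 4.7]{MP}.

In this paper we show that from dimension four on, the required polytopes do not exist, even asymptotically. We begin by recalling the bound and the question.

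\subsection{Levels in arrangements}

Let $\A$ be an arrangement of $n>d$ halfspaces
\[ \{x\in\R^d \mid \ip{a_i}{x}+b_i\geq0\},\qquad i=1,\dots,n. \]
We call $\A$ \emph{generic} if any $d$ of the vectors $a_i$, and any $d+1$ of the vectors $(a_i,b_i)$, are linearly independent. A \emph{vertex} of $\A$ is a point on $d$ of the bounding hyperplanes. The \emph{level} of a point is the number of halfspaces that do not contain it. Let $v_{\leq\ell}(\A)$ be the number of vertices of level at most $\ell$.

The same definitions apply to hemispheres in $S^d$. Let $C_\ell(n,d)$ be the number of vertices of level at most $\ell$ for the hemispheres with inner normals $(1,i,\dots,i^d)$, $1\leq i\leq n$. In particular, $C_0(n,d)$ is the number of facets of the cyclic polytope. The affine generalized upper bound conjecture is the inequality
\begin{equation}\label{eq-gubc}
v_{\leq \ell}(\A)\leq C_\ell(n,d)\qquad\text{for } 0\leq \ell\leq (n-d-1)/2 .
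\end{equation}
Linhart \cite{Lin} proved it for $d\leq4$, and Wagner \cite{Wag} proved it up to a factor of $2$ in all dimensions. See Streltsova--Wagner \cite{SW} for recent work on the spherical version. Our concern here is with arrangements for which \eqref{eq-gubc} is an equality.

\subsection{Centered polytopes}

Let $P\subset\R^d$ be a $d$-polytope with $n$ vertices. It is \emph{$k$-neighborly} if every set of at most $k$ vertices is the vertex set of a proper face, and \emph{neighborly} if it is $\lfloor d/2\rfloor$-neighborly. It is \emph{$\ell$-centered} around a point $o$ if every open halfspace with $o$ on its boundary contains more than $\ell$ vertices.

A hyperplane through $o$ and $d-1$ vertices shows that $\ell\leq\lfloor (n-d-1)/2\rfloor$. If this value is attained, we say that $P$ is \emph{perfectly centered}.

\begin{ex}\label{ex-gale}
Let $d\geq2$ and $a_i=(-1)^i(1,i,\dots,i^{d-1})$ for $1\leq i\leq n$. By Gale's lemma \cite[Lemma 3.5.1 and its proof]{Mat}, every open halfspace with $0$ on its boundary contains at least $\lfloor (n-d+1)/2\rfloor$ of the $a_i$. So the points $a_i/|a_i|$ are the vertices of a perfectly centered polytope. For $d=2$ and $d=3$ it is neighborly.
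\end{ex}

If a neighborly polytope is $\ell$-centered around the origin, and its vertices $v_i$ and the origin are in general position, then the halfspaces $\ip{v_i}{x}\leq1$ give equality in \eqref{eq-gubc} at all levels up to $\ell$ (see \cite[Section 4.7]{MP}). The centerpoint theorem provides such examples for $\ell$ up to about $n/(d+1)$. We state Wagner's question as the question of whether one can cover the whole range, exactly or asymptotically.

\begin{question}\label{q-wagner}
Fix $d\geq4$. Are there perfectly centered neighborly $d$-polytopes with arbitrarily many vertices? Are there at least $\ell$-centered ones with $\ell=(1/2-o(1))n$?
\end{question}

\subsection{Main results}

The \emph{depth} $\dep_P(o)$ of a point $o$ is the least number of vertices of $P$ in a closed halfspace containing $o$. If $P$ is $\ell$-centered around $o$, then $o$ is an interior point and $\dep_P(o)>\ell$. The following theorem therefore gives a negative answer to both parts of Question~\ref{q-wagner}.

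\begin{thm}\label{thm-main}
Let $P$ be a neighborly $d$-polytope with $n$ vertices, where $d\geq4$. Then every interior point $o$ of $P$ satisfies
\[ \dep_P(o)\leq\Big(\frac12-(10d)^{-18}\Big)n. \]
\end{thm}

We deduce it from a bound that needs much less neighborliness.

\begin{thm}\label{thm-k}
Let $k\geq2$ be even and let $P$ be a $k$-neighborly $d$-polytope with $n$ vertices. Then every interior point $o$ of $P$ satisfies
\[ \dep_P(o)\leq\Big(\frac12-(10d)^{-4\lceil d/k\rceil-2}\Big)n. \]
\end{thm}

The exponential dependence on $d/k$ is necessary. In Proposition~\ref{prop-sharp} we give $k$-neighborly polytopes with a point of depth $(1/2-e^{-\Omega(d/k)})n$.

Gale duality exchanges being neighborly with being centered. This lets us treat polytopes with few vertices as well.

\begin{cor}\label{cor-perfect}
Let $d\geq2$ and $n\geq d+3$, and put $m=\min(d,\,n-d-1)$.
\begin{enumerate}
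\item If $m\leq3$, there is a perfectly centered neighborly $d$-polytope with $n$ vertices.
\item If $m\geq4$ and $n\geq(10m)^{19}$, there is none.
\end{enumerate}
\end{cor}

Finally, we return to arrangements and show that in dimension at least four, no arrangement of many halfspaces can play the role that the cyclic arrangement plays on the sphere.

\begin{thm}\label{thm-arr}
Let $d\geq4$ and let $\A$ be a generic arrangement of $n$ halfspaces in $\R^d$ with $v_{\leq0}(\A)=C_0(n,d)$. If $j\geq1$ and $\ell$ are integers with
\[ \Big(\frac12-(10d)^{-18}\Big)n+dj\;\leq\;\ell\;\leq\;\frac{n-d-1}{2}, \]
then $v_{\leq\ell}(\A)\leq C_\ell(n,d)-j^d/d!$.
\end{thm}

For fixed $d$ and $\ell$ near the top of its range, one can take $j$ proportional to $n$. In contrast, when $n-d$ is odd the bound at the top level alone is always attained (Proposition~\ref{prop-top}).

\begin{remark}
We make no claim about the validity of \eqref{eq-gubc}. We have also not tried to optimize the exponent $18$, and we do not know whether $(10d)^{-18}$ can be replaced by a positive constant independent of $d$.
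\end{remark}

\subsection{Centrally symmetric polytopes}

The closest earlier results concern centrally symmetric polytopes. Burton \cite{Bur} showed by a packing argument that such a polytope with many vertices has two non-antipodal vertices that do not span an edge. Barvinok--Novik \cite{BN} bounded the density of edges in this way, and Linial--Novik \cite{LN} used a volume argument to determine, up to a constant factor, how neighborly such a polytope can be. We use the same pigeonhole principle for sums of vertices in Lemma~\ref{lem-J}.

These arguments use that the negative of a vertex is a vertex, and our polytopes have no symmetry. By Rousseeuw--Struyf \cite{RS}, a distribution with a point of depth exactly $1/2$ is angularly symmetric about that point. This suggests a compactness argument in fixed dimension, which would give no explicit bound.

Instead, we show that a deep point makes a certain Fourier transform almost real. Consequently a random positive combination of $k$ vertex directions is close to zero about as often as a combination in which half of the signs are reversed. The second event has non-negligible probability by the pigeonhole principle, while neighborliness makes the first one much rarer.

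\subsection{Outline of paper}

In Section~\ref{sec-setup} we choose coordinates and describe the duality. In Section~\ref{sec-measure} we define a measure $\nu$ on the rays through the vertices and estimate its Fourier transform. In Section~\ref{sec-depth} we prove Theorems~\ref{thm-k} and~\ref{thm-main} and discuss their sharpness. Section~\ref{sec-perfect} contains the proof of Corollary~\ref{cor-perfect}, and Section~\ref{sec-arr} the proof of Theorem~\ref{thm-arr}.

\section{Geometric setup}\label{sec-setup}

\subsection{A choice of coordinates}

Both depth and neighborliness are affine invariants. We use this freedom to keep short positive combinations of vertex directions away from zero.

\begin{lem}\label{lem-john}
Let $P$ be a $k$-neighborly $d$-polytope with vertices $v_1,\dots,v_n$ and let $o$ be an interior point. There are affine coordinates with $o=0$ in which the unit vectors $u_i=v_i/|v_i|$ satisfy
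\begin{equation}\label{eq-john}
|t_1u_{i_1}+\dots+t_ku_{i_k}|\geq\frac{t_1+\dots+t_k}{d}
\end{equation}
for all $t_1,\dots,t_k\geq0$ and all indices $i_1,\dots,i_k$, not necessarily distinct.
\end{lem}

\begin{proof}
Translate so that $o=0$. The polar
\[ P^\circ=\{y\mid \ip{y}{v_i}\leq1\text{ for all }i\} \]
is a convex body. By John's theorem \cite{John}, there are a point $c$ and an ellipsoid $B$ centered at $0$ such that $B\subset P^\circ-c\subset dB$. After a linear change of coordinates we may assume that $B$ is the unit ball. We have
\[ P^\circ-c=\{y\mid\ip{y}{u_i}\leq h_i\text{ for all }i\},\qquad h_i=\frac{1-\ip{c}{v_i}}{|v_i|}. \]
Since $u_i\in B\subset P^\circ-c$, we get $h_i\geq1$.

The vertices $v_{i_1},\dots,v_{i_k}$ lie in a proper face of $P$, so some $y_0\in P^\circ$ has $\ip{y_0}{v_{i_j}}=1$ for all $j$. Then $y=y_0-c$ satisfies $|y|\leq d$ and $\ip{y}{u_{i_j}}=h_{i_j}\geq1$ for all $j$. Pairing $y$ with $\sum_j t_ju_{i_j}$ gives \eqref{eq-john}.
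\end{proof}

Note also that $k\leq d$ for any $k$-neighborly $d$-polytope, since any $k$ vertices span a proper face that is a $(k-1)$-simplex.

\subsection{Duality}

For a nonzero subspace $L\subset\R^n$, let $b(L)$ be the least number of positive coordinates of a nonzero vector in $L$. The next lemma is a form of Gale duality.

\begin{lem}\label{lem-dual}
Let $d\geq1$, $n\geq d+2$, $k\geq1$ and $\ell\geq0$. The following are equivalent:
\begin{enumerate}
\item There is a $k$-neighborly, $\ell$-centered $d$-polytope with $n$ vertices.
\item There are orthogonal subspaces $M,W\subset\R^n$ of dimensions $d$ and $n-d-1$ such that $b(M)>\ell$ and $b(W)>k$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1), with vertices $v_1,\dots,v_n$ and center $0$. Let
\[ M=\{(\ip{y}{v_i})_i\mid y\in\R^d\} \]
and let $W$ be the space of affine dependencies of the $v_i$. These are orthogonal and have the stated dimensions, and $b(M)>\ell$. Suppose that a nonzero $w\in W$ has at most $k$ positive coordinates. Choose an affine function $f$ that vanishes at the corresponding vertices and is positive at all others. Since $w$ has a negative coordinate, $\sum_iw_if(v_i)<0$. This is impossible for an affine dependency.

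Now assume (2) and put $V=W^\perp\supset M$. Let $T\subset\{1,\dots,n\}$ with $|T|\leq k$. No nonzero $w\in W$ is nonnegative outside $T$, because $-w$ would have at most $k$ positive coordinates. By Stiemke's theorem of the alternative, some vector of $V$ is zero on $T$ and positive outside $T$.

Taking $T=\varnothing$ and rescaling the coordinates by positive numbers, we may assume that $\mathbf 1=(1,\dots,1)\in V$. As $b(M)\geq1$, we have $-\mathbf 1\notin M$, so $V=M\oplus\R\mathbf 1$. Let $v_1,\dots,v_n\in\R^d$ be the columns of a matrix whose rows form a basis of $M$. Then $M$ and $V$ consist of the vectors of values of linear and of affine functions on the $v_i$. In particular the $v_i$ affinely span $\R^d$. By the previous paragraph, they are distinct vertices of a $k$-neighborly polytope. This polytope is $\ell$-centered around $0$ because $b(M)>\ell$.
\end{proof}

Exchanging $M$ and $W$, we obtain the following.

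\begin{cor}\label{cor-dual}
Let $d,e,k,\ell\geq1$ and $n=d+e+1$. There is a $k$-neighborly, $\ell$-centered $d$-polytope with $n$ vertices if and only if there is an $\ell$-neighborly, $k$-centered $e$-polytope with $n$ vertices.
\end{cor}

\section{The measure $\nu$}\label{sec-measure}

In this section $u_1,\dots,u_n$ are unit vectors in $\R^d$, and $\gamma\geq0$ is a number such that every closed halfspace with $0$ on its boundary contains at least $(1/2-\gamma)n$ of them. Define
\[ \beta(\xi)=\frac1n\sum_{i=1}^n\sgn\ip{\xi}{u_i}. \]
If $\xi$ is not orthogonal to any $u_i$, then the hypothesis applied to $\xi$ and $-\xi$ gives
\begin{equation}\label{eq-beta}
|\beta(\xi)|\leq2\gamma .
\end{equation}

\subsection{The definition of $\nu$}

Fix an integer $p\geq1$ and let
\[ w(t)=e^{-t^2/2}\big(1-e^{-t^2/2}\big)^p . \]
This function vanishes to order $2p$ at zero and is a linear combination of Gaussians. We will need both properties.

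\begin{defi}
Let $\nu$ be the finite positive measure on $\R^d$ given by
\[ \int f\,d\nu=\frac1n\sum_{i=1}^n\int_0^\infty f(tu_i)\,w(t)\,\frac{dt}{t}, \]
and let $\varphi(\xi)=\int e^{\sqrt{-1}\,\ip{\xi}{x}}\,d\nu(x)$ be its Fourier transform.
\end{defi}

\begin{lem}\label{lem-mass}
The ball of radius $2$ about the origin has $\nu$-measure at least $2^{-p}/12$.
\end{lem}

\begin{proof}
For $\sqrt{2\ln2}\leq t\leq\sqrt{4\ln2}$ we have $t<2$ and $1/4\leq e^{-t^2/2}\leq1/2$, so $w(t)\geq2^{-p}/4$. The integral of $dt/t$ over this interval is $(\ln2)/2>1/3$.
\end{proof}

\subsection{The Fourier transform of $\nu$}

\begin{prop}\label{prop-real}
For every $\xi\in\R^d$ we have $|\im\varphi(\xi)|\leq\pi2^p\gamma$.
\end{prop}

\begin{proof}
Let $g$ be a standard real Gaussian variable. For $a>0$ and $s\in\R$,
\begin{equation}\label{eq-erf}
\int_0^\infty e^{-at^2/2}\sin(ts)\,\frac{dt}{t}=\frac\pi2\,\E\,\sgn\Big(\frac{s}{\sqrt a}+g\Big).
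\end{equation}
Indeed, both sides vanish at $s=0$ and have derivative $\sqrt{\pi/(2a)}\,e^{-s^2/(2a)}$.

Let $Z$ be a standard Gaussian vector in $\R^d$. Each $\ip{Z}{u_i}$ is a standard real Gaussian, because $u_i$ is a unit vector. Setting $s=\ip{\xi}{u_i}$ in \eqref{eq-erf} and averaging over $i$, we get
\[ \frac1n\sum_{i=1}^n\int_0^\infty e^{-at^2/2}\sin\big(t\ip{\xi}{u_i}\big)\frac{dt}{t}
=\frac\pi2\,\E\,\beta\Big(\frac{\xi}{\sqrt a}+Z\Big). \]
By \eqref{eq-beta}, this has absolute value at most $\pi\gamma$. It remains to expand
\[ w(t)=\sum_{j=0}^p(-1)^j\binom pj e^{-(j+1)t^2/2} \]
and to note that the absolute values of the coefficients sum to $2^p$.
\end{proof}

\subsection{Sums and differences}

Let $k=2h\geq2$ be even, let $0<r\leq1$, and put $G(x)=e^{-|x|^2/(2r^2)}$. We will compare the two integrals
\begin{align*}
I&=\int G(x_1+\dots+x_k)\,d\nu(x_1)\cdots d\nu(x_k),\\
J&=\int G(x_1+\dots+x_h-x_{h+1}-\dots-x_k)\,d\nu(x_1)\cdots d\nu(x_k).
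\end{align*}
They would be equal if $\nu$ were symmetric about the origin.

\begin{prop}\label{prop-compare}
With $\eta=\pi2^p\gamma$, we have $J\leq2I+3\,(3k\eta/2)^k$.
\end{prop}

\begin{proof}
Let $\xi$ be a centered Gaussian vector with covariance $r^{-2}$ times the identity, so that $G(x)=\E\,e^{\sqrt{-1}\,\ip{\xi}{x}}$. By Fubini's theorem, and since $I$ is real,
\[ I=\E\,\re\big(\varphi(\xi)^k\big)\qquad\text{and}\qquad J=\E\,|\varphi(\xi)|^k. \]
By Proposition~\ref{prop-real}, it is enough to show that every complex number $z$ with $|\im z|\leq\eta$ satisfies
\begin{equation}\label{eq-z}
|z|^k\leq2\re(z^k)+3\,(3k\eta/2)^k .
\end{equation}

If $|z|\leq3k\eta/2$, this follows from $\re(z^k)\geq-|z|^k$. Otherwise, let $\theta\in[0,\pi/2]$ be the angle between $z$ and the real axis. Then
\[ \theta\leq\frac\pi2\sin\theta\leq\frac{\pi\eta}{2|z|}\leq\frac{\pi}{3k}. \]
Since $k$ is even, $\re(z^k)=|z|^k\cos(k\theta)\geq|z|^k/2$, and \eqref{eq-z} holds again.
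\end{proof}

\begin{lem}\label{lem-J}
We have
\[ J\geq\frac12\Big(\frac{2^{-p}}{12}\Big)^{k}\Big(\frac{r}{5k}\Big)^{d}. \]
\end{lem}

\begin{proof}
Let $\mu$ be the $h$-fold convolution of $\nu$, so that $J=\iint G(x-y)\,d\mu(x)\,d\mu(y)$. By Lemma~\ref{lem-mass}, the ball of radius $2h=k$ has $\mu$-measure at least $(2^{-p}/12)^h$.

By comparing volumes, a maximal $(r/2)$-separated subset of this ball has
\[ N\leq(1+4k/r)^d\leq(5k/r)^d \]
points. So the ball can be partitioned into $N$ Borel sets $D_1,\dots,D_N$ of diameter at most $r$. If $x,y\in D_j$, then $G(x-y)\geq e^{-1/2}>1/2$. By the Cauchy--Schwarz inequality,
\[ J\geq\frac12\sum_{j=1}^N\mu(D_j)^2\geq\frac1{2N}\Big(\frac{2^{-p}}{12}\Big)^{2h}. \qedhere \]
\end{proof}

So far we have not used neighborliness. It enters only through the next estimate.

\begin{lem}\label{lem-I}
If the vectors $u_i$ satisfy \eqref{eq-john}, then
\[ I\leq\Big(\frac12\,(p\,d^2r^2)^p\Big)^k. \]
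\end{lem}

\begin{proof}
Put $\sigma=dr$. For $t_1,\dots,t_k\geq0$, inequality \eqref{eq-john} gives
\[ G\Big(\sum_jt_ju_{i_j}\Big)\leq\exp\Big(-\frac{(\sum_jt_j)^2}{2\sigma^2}\Big)\leq\prod_{j=1}^ke^{-t_j^2/(2\sigma^2)}. \]
Since $w(t)\leq(t^2/2)^p$, it follows that
\[ I^{1/k}\leq\int_0^\infty\Big(\frac{t^2}2\Big)^pe^{-t^2/(2\sigma^2)}\,\frac{dt}{t}
=\frac{(p-1)!}{2}\,\sigma^{2p}\leq\frac12(p\sigma^2)^p. \qedhere \]
\end{proof}

\section{The depth of a point}\label{sec-depth}

\subsection{The proofs of Theorems~\ref{thm-k} and~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-k}]
Choose coordinates and unit vectors $u_i$ as in Lemma~\ref{lem-john}, and define $\gamma$ by $\dep_P(o)=(1/2-\gamma)n$. A hyperplane through $o$ that misses all vertices shows that $\gamma\geq0$. So the results of Section~\ref{sec-measure} apply. We take
\[ p=\lceil d/k\rceil,\qquad r=\frac1{360\,d^3},\qquad\text{and put}\qquad Q=\frac1{12}\Big(\frac r{10k}\Big)^p. \]
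As $k\leq d$, we have $d\leq pk\leq2d$.

Since $d\leq pk$, Lemma~\ref{lem-J} gives $J\geq Q^k/2$. Since $pk\leq2d$,
\[ p\,d^2r^2=10kp\,d^2r\cdot\frac r{10k}\leq\frac1{18}\cdot\frac r{10k}, \]
and so Lemma~\ref{lem-I} gives $I\leq(Q/3)^k\leq Q^k/9$. By Proposition~\ref{prop-compare},
\[ \Big(\frac{3k\eta}2\Big)^k\geq\frac{J-2I}3\geq\frac5{54}\,Q^k\geq\Big(\frac Q4\Big)^k. \]
Hence $\eta\geq Q/(6k)$. Recalling that $\eta=\pi2^p\gamma$ and $k\leq d$, we obtain
\[ \gamma\geq\frac1{72\pi k}\Big(\frac r{20k}\Big)^p\geq\frac{(7200\,d^4)^{-p}}{227\,d}\geq(10d)^{-4p-2}. \]
In the last step we used $(10^4/7200)^p\geq25/18$ and $227d\leq\frac{25}{18}(10d)^2$, which holds because $d\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $k=2\lfloor d/4\rfloor$. Then $k$ is even and $2\leq k\leq\lfloor d/2\rfloor$, so $P$ is $k$-neighborly. Moreover $d\leq2k+3\leq4k$, so $4\lceil d/k\rceil+2\leq18$. Now apply Theorem~\ref{thm-k}.
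\end{proof}

\subsection{The dependence on $d/k$}

We will use the following result \cite[Theorem 1.1]{LN}.

\begin{thm}[Linial--Novik]\label{thm-LN}
There is a constant $c_0>0$ such that for all $n>d$ there is a $d$-polytope with $2n$ vertices $\pm w_1,\dots,\pm w_n$ with the following property. Every set of at most $c_0d/(1+\ln(n/d))$ vertices, no two of them antipodal, is the vertex set of a proper face.
\end{thm}

\begin{prop}\label{prop-sharp}
There are constants $c,C>0$ such that for all $k\geq1$ and $d\geq Ck$, some $k$-neighborly $d$-polytope has an interior point of depth at least $(1/2-e^{-cd/k})n$, where $n$ is its number of vertices.
\end{prop}

\begin{proof}
Let $n=\lfloor d\,e^{c_0d/k-1}\rfloor$ and $\rho=n/d$. If $C$ is large, then $\rho\geq e^{c_0d/(2k)}$, and $\rho$ is as large as we wish. Take $w_1,\dots,w_n$ as in Theorem~\ref{thm-LN}. Any set of at most $k$ of the points $\pm w_i$ without an antipodal pair is then the vertex set of a simplicial face. This persists under small perturbations of the $w_i$, so we may assume that any $d$ of them are linearly independent.

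The hyperplanes $w_i^\perp$ cut $\R^d$ into at most $\sum_{i\leq d}\binom ni\leq(e\rho)^d$ chambers. Choose independent uniform signs $\epsilon_1,\dots,\epsilon_n$ and put $s=\sqrt{2n(d\ln(e\rho)+1)}$. By Hoeffding's inequality, the probability that
\[ \Big|\sum_i\epsilon_i\sgn\ip{\xi}{w_i}\Big|\geq s \]
for $\xi$ in some chamber is at most $2(e\rho)^de^{-s^2/(2n)}=2/e<1$. Fix signs for which this does not happen, and let $P$ be the convex hull of the points $\epsilon_iw_i$.

By perturbing the normal vector, we see that every closed halfspace with $0$ on its boundary contains at least $(n-s)/2$ of these points. For large $\rho$,
\[ \frac s{2n}\leq\sqrt{\frac{\ln(e\rho)}{\rho}}\leq\rho^{-1/3}\leq e^{-c_0d/(6k)}, \]
and $(n-s)/2\geq d$. At most $d-1$ of the points lie on a hyperplane through $0$, so $0$ is an interior point of $P$. Finally, $P$ is $k$-neighborly with $n$ vertices, as no two of the chosen points are antipodal.
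\end{proof}

\section{Perfectly centered polytopes}\label{sec-perfect}

In this section we write $e=n-d-1$. A $d$-polytope with $n$ vertices is perfectly centered when it is $\lfloor e/2\rfloor$-centered. In that case its center has depth at least
\begin{equation}\label{eq-perfect}
\lfloor e/2\rfloor+1\geq\frac{n-d}2=\Big(\frac12-\frac d{2n}\Big)n .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor-perfect}]
We have $d,e\geq2$. By Corollary~\ref{cor-dual} with $k=\lfloor d/2\rfloor$ and $\ell=\lfloor e/2\rfloor$, a perfectly centered neighborly polytope with $n$ vertices exists in dimension $d$ if and only if one exists in dimension $e$. So we may assume that $m=d$.

If $d\leq3$, such a polytope is given in Example~\ref{ex-gale}. If $d\geq4$ and one exists, then \eqref{eq-perfect} and Theorem~\ref{thm-main} give $d/(2n)\geq(10d)^{-18}$. Hence $n<(10d)^{19}$.
\end{proof}

When $e$ is fixed and the dimension grows, a stronger statement holds: every point lies on a hyperplane that has at most two vertices strictly on one of its sides.

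\begin{cor}
Let $e\geq1$. If $n=d+e+1\geq(10e)^{2e+5}$, then no neighborly $d$-polytope with $n$ vertices is $2$-centered.
\end{cor}

\begin{proof}
Otherwise Corollary~\ref{cor-dual} gives a $2$-neighborly, perfectly centered $e$-polytope with $n$ vertices. By \eqref{eq-perfect} in dimension $e$ and Theorem~\ref{thm-k} with $k=2$,
\[ \frac e{2n}\geq(10e)^{-4\lceil e/2\rceil-2}\geq(10e)^{-2e-4}. \]
This contradicts the assumption on $n$.
\end{proof}

\section{Extremal arrangements}\label{sec-arr}

Let $\A$ be a generic arrangement of $n$ halfspaces in $\R^d$, and let $\widehat\A$ be the arrangement of the hemispheres
\[ \{z\in S^d\mid\ip{(a_i,b_i)}{z}\geq0\}. \]
Central projection identifies $\A$ with the part of $\widehat\A$ in the upper open hemisphere $z_{d+1}>0$. The part in the lower open hemisphere is another generic arrangement of halfspaces. No vertex lies on the equator. Our plan is to find many vertices of low level in the lower hemisphere.

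\subsection{Two counting lemmas}

Both of the following lemmas are known, and we include the short proofs. The first is the sampling argument of Clarkson--Shor \cite{CS}. The second is the ball counting argument used for spanning trees with low crossing number \cite{Wel92}.

\begin{lem}\label{lem-levels}
Suppose that positive multiples of the vectors $(a_i,b_i)$ are the $n$ vertices of a neighborly $d$-polytope in an affine hyperplane of $\R^{d+1}$. Then for every $\ell$, the arrangement $\widehat\A$ has exactly $C_\ell(n,d)$ vertices of level at most $\ell$.
\end{lem}

\begin{proof}
Let $N_q$ be the number of vertices of $\widehat\A$ of level $q$. For $d\leq s\leq n$, we count the pairs consisting of a set of $s$ hemispheres and a vertex of level zero in the arrangement that they form.

For $s>d$, the corresponding $s$ points are the vertices of a simplicial neighborly $d$-polytope. By the Dehn--Sommerville relations it has $C_0(s,d)$ facets, and these correspond to the vertices of level zero. For $s=d$ there are two such vertices, and we put $C_0(d,d)=2$. Thus
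\[ \sum_{q=0}^{n-d}\binom{n-d-q}{s-d}N_q=\binom ns\,C_0(s,d)\qquad(d\leq s\leq n). \]
The equations for $s=n,n-1,\dots,d$ determine $N_0,N_1,\dots,N_{n-d}$ in turn. They also hold for the arrangement that defines $C_\ell(n,d)$.
\end{proof}

\begin{lem}\label{lem-walk}
Consider a generic arrangement of $n$ halfspaces in $\R^d$, and a point of level $q$ that lies on none of the bounding hyperplanes. If $j$ is an integer with $1\leq j\leq(n-d+1)/2$, then there are at least $j^d/d!$ vertices of level at most $q+dj$.
\end{lem}

\begin{proof}
We walk from the given point to a vertex in $d$ steps. After $i<d$ steps, we are at a point on exactly $i$ of the hyperplanes. Inside their intersection, choose a line through this point that meets the other $n-i$ hyperplanes in distinct points. One of its two rays contains at least $j$ of these points. We move to any one of the first $j$ points on that ray.

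This gives $j^d$ walks, with distinct ordered lists of $d$ hyperplanes. Each vertex is the end of at most $d!$ of them. A walk passes through fewer than $dj$ hyperplanes, so it ends at level at most $q+dj$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-arr}}

Since $\A$ is generic and has a vertex of level zero, the halfspaces have a common interior point. So positive multiples of the vectors $(a_i,b_i)$ lie in an affine hyperplane $H\subset\R^{d+1}$, where they are in general position. Let $P$ be their convex hull. Its facets correspond to the vertices of $\widehat\A$ of level zero.

By the Upper Bound Theorem \cite{McM}, the simplicial polytope $P$ has at most $C_0(n,d)$ facets, with equality only if it is neighborly with $n$ vertices. As $v_{\leq0}(\A)=C_0(n,d)$, equality holds, and all vertices of $\widehat\A$ of level zero lie in the upper hemisphere. The latter says that every facet inequality of the cone over $P$ is strict at $(0,\dots,0,1)$. Hence the ray through $(0,\dots,0,1)$ meets $H$ in an interior point $o$ of $P$.

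Put $q=(1/2-(10d)^{-18})n$. By Theorem~\ref{thm-main}, some closed halfspace of $H$ with $o$ on its boundary contains at most $q$ vertices of $P$. Equivalently, there is a point $z\in S^d$ with $z_{d+1}=0$ such that $\ip{(a_i,b_i)}{z}\leq0$ for at most $q$ indices $i$. A small generic perturbation of $z$ into the lower open hemisphere has level at most $q$ and lies on no bounding great sphere.

The hypothesis on $\ell$ gives $q+dj\leq\ell$ and $j\leq(n-d-1)/2$. So by Lemma~\ref{lem-walk}, the lower hemisphere contains at least $j^d/d!$ vertices of level at most $\ell$. By Lemma~\ref{lem-levels}, the whole sphere contains exactly $C_\ell(n,d)$ such vertices. Therefore at most $C_\ell(n,d)-j^d/d!$ of them belong to $\A$. \qed

\subsection{The top level}

We end by showing that the hypothesis on level zero cannot be dropped from Theorem~\ref{thm-arr}.

\begin{prop}\label{prop-top}
Let $d\geq2$, let $n-d$ be odd and positive, and let $\ell=(n-d-1)/2$. There is a generic arrangement $\A$ of $n$ halfspaces in $\R^d$ with $v_{\leq\ell}(\A)=C_\ell(n,d)$.
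\end{prop}

\begin{proof}
In a generic arrangement of hemispheres, the levels of two antipodal vertices sum to $n-d=2\ell+1$. So exactly one of them is at most $\ell$, and $C_\ell(n,d)=\binom nd$.

Take the vectors $a_i$ of Example~\ref{ex-gale} and generic numbers $b_i>0$. Let $x$ be a vertex of the resulting arrangement. Then $x\neq0$, so $\ip{a_i}{x}>0$ for at least $\ell+1$ indices. Thus $\ip{a_i}{x}<0$ for at most $n-\ell-1=\ell+d$ indices. These include the $d$ hyperplanes through $x$ and all halfspaces that do not contain $x$. Hence all $\binom nd$ vertices have level at most $\ell$.
\end{proof}

For $d\geq4$ and large $n$ with $n-d$ odd, equality in \eqref{eq-gubc} at the top level is therefore attained, but never by the arrangement polar to a neighborly polytope around an interior point.

\end{document}
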